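# Bayesian voters reach consensus on every strongly connected network, and quickly in a committee

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mossel and Tamuz proved that Bayesian agents with non-atomic private beliefs, voting repeatedly between two alternatives, almost surely become unanimous if everyone sees every vote. They noted that this was not known for other networks. We prove it for every strongly connected network, and extend it to forward-looking agents and, for myopic agents, to any finite number of alternatives. For their original model we also bound the time to unanimity. For Gaussian and other log-concave signals, this time has an exponential tail uniformly in the number of agents.

## 1. Background and results

### 1.1 Previous results

Mossel and Tamuz [MT] study $n$ myopic agents on the complete graph, with a uniform binary state and conditionally i.i.d. signals whose likelihood ratios are non-atomic. They prove three main results:

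- Unanimity is reached almost surely.
- A vote in round $t$ can be computed in time $O(nt)$, given constant-time access to the likelihood ratio and its distribution functions.
- All second-round votes are correct with probability at least $1-e^{-Cn}$, for some $C>0$ and all large $n$.

They give no tail bound on the number of rounds beyond the last statement. About general networks they write that "it is not known whether agents always reach consensus."

On general networks, agents are known to agree *unless they are indifferent in the limit* [GK, RSV, MF]. For non-atomic beliefs, the strongest result I know is due to Mossel, Sly and Tamuz: either all agents converge to the same action, or no agent converges at all. This is [MST2, Theorem 1] for myopic agents and [MST3, Theorem 5.1] for forward-looking ones. The latter paper notes explicitly that the second possibility is not excluded.

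Mossel, Mueller-Frank, Sly and Tamuz [MMST] exclude it for *infinitely many* agents with conditionally i.i.d. signals, by an argument that needs an infinite population. To my knowledge, the finite case has remained open.

Quantitative agreement theorems such as [Aa, CGGR] concern approximate agreement, and do not bound the time to exact unanimity. Computing the votes on general networks is NP-hard for discrete signals [HJMR].

### 1.2 Model

The set of agents is finite or countable. Agent $i$ observes a finite set $N(i)$ of other agents, and the resulting directed graph is strongly connected.

The state $S$ lies in a finite set $\Theta$ and has a prior $\pi$ of full support. Given $S=\theta$, the private signals $W_i$ are independent with laws $\mu_{i,\theta}$, which may depend on $i$. For each $i$ these laws are mutually absolutely continuous. Write $\ell_{i,\theta}$ for the log-likelihood of $W_i$ in state $\theta$, and $\mathbb P_\theta=\mathbb P(\cdot\mid S=\theta)$. When $\Theta=\{0,1\}$, put $X_i=\ell_{i,1}-\ell_{i,0}$.

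In round $t=1,2,\dots$, agent $i$ takes an action $A_i(t)$ from a finite set and earns the unobserved payoff $u(A_i(t),S)$. Her strategy is a measurable function of her signal and her neighbours' earlier actions. These generate a $\sigma$-field $\mathcal F_i(t)$. Private randomization is allowed, as an uninformative component of $W_i$. She is *myopic* if she always maximizes her expected payoff in the current round, with any tie-breaking rule.

We consider two settings. Each contains the model of [MT].

**Setting I (two states).** Here $\Theta=\{0,1\}$, each $X_i$ is non-atomic, and $u(a,\theta)\ne u(b,\theta)$ whenever $a\neq b$. The agents either are myopic or play any Nash equilibrium of the game with discount factor $\delta\in(0,1)$.

**Setting II ($k$ alternatives).** The states and the actions are both $\{1,\dots,k\}$, the payoff is $u(a,\theta)=\mathbf 1\{a=\theta\}$, and the agents are myopic. For all $i$ and $b\ne c$, in each state, the conditional law of $\ell_{i,c}-\ell_{i,b}$ given $(\ell_{i,\theta}-\ell_{i,b})_{\theta\neq c}$ is almost surely non-atomic.

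For $k=2$ the last hypothesis is that of [MT]. For any $k$, it holds if the private posterior has a density on the simplex.

### 1.3 New results

**Theorem 1 (consensus on every network).** *In Settings I and II, almost surely there is an action $A$ such that every agent plays $A$ in all but finitely many rounds. Moreover, $A$ is the unique optimal action for every agent's limiting belief. In particular, every finite strongly connected network reaches permanent unanimity in finite time.*

Non-atomicity cannot be dropped. Two agents with opposite symmetric binary signals, each breaking ties in favour of her own signal, disagree forever.

The remaining results concern the **committee model**: $n\geq2$ myopic agents on the complete graph guess a binary state, and each $X_i$ is non-atomic. Let $T$ be the first unanimous round. All later rounds repeat it (see Section 3). The log-odds given all the signals is
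$$\Lambda=\log(\pi_1/\pi_0)+\sum_i X_i.$$

**Theorem 2 (a distribution-free rate).** *In the committee model, for all integers $t\ge0$ and all $\varepsilon\in(0,1]$,*
$$\mathbb P(T>t+1)\le \mathbb P(|\Lambda|\le\varepsilon)+\frac{6n}{\varepsilon}\,e^{-t/(20n)}.$$

This is a quantitative form of the unanimity theorem of [MT], with no additional hypothesis.

For $\kappa\ge1$, call the signals **$\kappa$-regular** if
$$\mathbb E_\theta[(X_i-c)^2\mid X_i\in I]\le\kappa\,\big(\mathbb E_\theta[\,|X_i-c|\mid X_i\in I]\big)^2<\infty$$
for all $i$ and $\theta$, all $c\in\mathbb R$, and all intervals $I$ of positive probability.

**Theorem 3 (a rate independent of $n$).** *In the committee model with $\kappa$-regular signals, for all integers $t\geq 0$,*
$$\mathbb P(T>t+2)\le\big(1-\tfrac18e^{-64\kappa^2}\big)\,\mathbb P(T>t).$$

By Borell's lemma [Bo], there is an absolute constant $\kappa_0$ such that $\mathbb EY^2\le\kappa_0(\mathbb E|Y|)^2$ for every real random variable $Y$ with a log-concave density. The two conditional densities of $X_i$ differ by the factor $e^x$, and restriction to an interval preserves log-concavity. So all log-concave $X_i$ are $\kappa_0$-regular. This includes the Gaussian example of [MT].

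**Corollary 4.** *In the committee model, take a uniform prior and conditionally i.i.d. signals with fixed laws. The constants $c,C>0$ below depend only on these laws.*

1. *If $X_1$ has a bounded density, then $|\mathbb ET-2|\le Ce^{-cn}$. Hence the algorithm of [MT], run all the way to consensus, takes expected total time $O(n)$ per agent.*
2. *If the signals are $\kappa$-regular, then $\mathbb P(T>t)\le Ce^{-c(n+t)}$ for all $t\ge2$.*
3. *With no extra hypothesis, $\mathbb P(A\ne S)=e^{-n\Gamma+o(n)}$, where $p_\theta=\mathbb P_\theta(X_1>0)$ and*
$$e^{-\Gamma}=\min_{0\le\lambda\le1}\Big[p_1^\lambda p_0^{1-\lambda}+(1-p_1)^\lambda(1-p_0)^{1-\lambda}\Big].$$

Section 5 shows that exponential decay in $t$ is the best possible order. No rate and no efficient algorithm are claimed for general networks.

## 2. Proof of Theorem 1

Let $\mathcal F_i=\sigma(\bigcup_t\mathcal F_i(t))$. Let $O_i$ be the set of actions maximizing $\mathbb E[u(a,S)\mid\mathcal F_i]$. Let $C_i$ be the nonempty set of actions that $i$ plays infinitely often.

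We first show that if one agent is indifferent in the limit, then all are. For two states and two actions this step is in [MST2, MST3]. We then show that such shared indifference forces an exact tie in the pooled evidence, which has probability zero.

### 2.1 Imitation

The first lemma is the imitation principle of [GK, RSV]. We include a proof.

**Lemma 5.** *Almost surely $C_i\subseteq O_i$, and $C_j\subseteq O_i$ for all $j\in N(i)$.*

*Proof.* Let $v_t=\max_a\mathbb E[u(a,S)\mid\mathcal F_i(t)]$. By martingale convergence, $v_t\to v_\infty=\max_a\mathbb E[u(a,S)\mid \mathcal F_i]$ almost surely. Define the regret
$$g_t=v_t-\mathbb E[u(A_i(t),S)\mid\mathcal F_i(t)]\ge0.$$
A myopic agent has $g_t=0$. A forward-looking agent may deviate, on any event of $\mathcal F_i(t)$, by repeating her current myopic action forever. So in equilibrium
$$\frac{v_t}{1-\delta}\le v_t-g_t+\frac{\delta}{1-\delta}\,\mathbb E[v_\infty\mid\mathcal F_i(t)].$$
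In both cases $g_t\to0$ almost surely, which gives $C_i\subseteq O_i$.

Let $V_i=\mathbb E\max_a\mathbb E[u(a,S)\mid\mathcal F_i]$. If $j\in N(i)$, then $C_j$ is measurable for both $\mathcal F_j$ and $\mathcal F_i$. Therefore
$$V_j=\mathbb E\Big[\frac1{|C_j|}\sum_{a\in C_j}u(a,S)\Big]\le V_i,$$
with equality only if $C_j\subseteq O_i$ almost surely. Strong connectivity forces equality on every edge. ∎

### 2.2 An indifferent agent keeps switching

**Lemma 6.** *Fix $i$. For each word $\alpha$ of $t-1$ actions there is a random vector $Z^\alpha\in\mathbb R^\Theta$, depending only on $W_{-i}=(W_j)_{j\ne i}$, such that*
$$\mathbb P(S=\theta\mid\mathcal F_i(t))\ \propto\ \exp(\ell_{i,\theta}+Z^\alpha_\theta)$$
*almost surely on the event that the first $t-1$ actions of $i$ are $\alpha$.*

*Proof.* Force $i$ to play $\alpha$ while the others follow their strategies. Let $H^\alpha$ be what she then observes in the first $t-1$ rounds. This is a finite-valued function of finitely many signals other than $W_i$.

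Let $B(h,\alpha)$ be the set of signals with which her actual strategy responds to the observations $h$ by playing $\alpha$. By induction on the rounds,
$$\{i\text{ observes }h\text{ and plays }\alpha\}=\{W_i\in B(h,\alpha)\}\cap\{H^\alpha=h\}.$$
Since $W_i$ and $H^\alpha$ are independent given $S$, Bayes' rule gives the claim with
$$Z^\alpha_\theta=\log\pi_\theta+\log\mathbb P_\theta(H^\alpha=h)\quad\text{evaluated at }h=H^\alpha.$$
This is almost surely finite, by mutual absolute continuity. ∎

In Setting I, let $Y_i\in[-\infty,\infty]$ be the log-odds of state 1 given $\mathcal F_i$.

**Lemma 7.**

(a) *In Setting I, $\mathbb P(|C_i|=1,\ Y_i=\tau)=0$ for every $\tau\in\mathbb R$.*

(b) *In Setting II, $C_i=O_i$ almost surely.*

*Proof.* For an infinite action sequence $\alpha$, let $\alpha|t$ denote its first $t$ terms.

(a) There are countably many eventually constant sequences $\alpha$. If $i$ plays $\alpha$ and $Y_i=\tau$, then by Lemma 6
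$$X_i=\tau-\lim_t\big(Z_1^{\alpha|t}-Z_0^{\alpha|t}\big).$$
For fixed $\alpha$, the right side depends only on $W_{-i}$. Given $S$, the variable $X_i$ is non-atomic and independent of $W_{-i}$. So this equality has probability zero.

(b) Every difference $\ell_{i,c}-\ell_{i,b}$ with $b\neq c$ is non-atomic, and there are countably many finite words. So by Lemma 6, almost surely no tie occurs in any finite round. Hence the action sequence $\alpha$ of agent $i$ almost surely obeys the recursion
$$\alpha_{t+1}=\operatorname*{argmax}_\theta\big(\ell_{i,\theta}+Z_\theta^{\alpha|t}\big),$$
where for definiteness we take the least maximizer.

Fix $c$, and choose $b\ne c$. Condition on $S$, on $W_{-i}$, and on $(\ell_{i,\theta}-\ell_{i,b})_{\theta\ne c}$. The sequence $\alpha$ is then a function of the single variable $x=\ell_{i,c}-\ell_{i,b}$, whose conditional law is non-atomic.

If $c$ is not played after round $s$, every later action is the maximizer over $\theta\ne c$, which does not involve $x$. The whole sequence is then determined by its first $s$ terms. So as $x$ varies, only countably many sequences with $c\notin C_i$ occur.

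Along any one of these sequences, the quantity
$$x+Z_c^{\alpha|t}-\max_{\theta\neq c}\big(\ell_{i,\theta}-\ell_{i,b}+Z_\theta^{\alpha|t}\big)$$
is eventually nonpositive. If $c\in O_i$, it must tend to $0$, and this happens for at most one $x$. Thus $\mathbb P(c\in O_i\setminus C_i)=0$. Lemma 5 gives the other inclusion. ∎

### 2.3 Shared indifference forces a tie

The next lemma is a local version of [MST1, Theorem 1], which says that a posterior on which the agents almost surely agree is the full-information posterior. Related ideas appear in [DS, Os]. Our agents need not agree on their posteriors, so we need a statement about a single event.

**Lemma 8.** *Let $a\ne b$ be states, let $\tau\in\mathbb R$, and let $E$ be an event determined by the signals. Suppose that for every $i$,*
$$\mathbb P(E,\,S=a\mid W_i)=e^\tau\,\mathbb P(E,\,S=b\mid W_i)\quad\text{a.s.}\tag{1}$$
*If $\ell_{1,a}-\ell_{1,b}$ is non-atomic, then $\mathbb P(E,\,S\in\{a,b\})=0$.*

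*Proof.* Write $X_i=\ell_{i,a}-\ell_{i,b}$. On the space of signal profiles, define the finite measures $Q_a=\pi_a\mathbb P_a$ and $Q_b=e^\tau\pi_b\mathbb P_b$. Let $\rho_a$ and $\rho_b$ be their restrictions to $E$.

By (1), $W_i$ has the same marginal under $\rho_a$ and $\rho_b$. We also have
$$\mathbb P_a(X_i<-x)\le e^{-x},\qquad \mathbb P_b(X_i>x)\le e^{-x}.$$
The common marginal therefore has two exponentially decaying tails. So $X_i$ is integrable under both measures, and $\int X_i\,d\rho_a=\int X_i\,d\rho_b$. The total masses also agree. Consequently the variables
$$G_m=\log(\pi_a/\pi_b)-\tau+\sum_{i\le m}X_i$$
satisfy
$$\int G_m\,d\rho_a=\int G_m\,d\rho_b.\tag{2}$$

*Finitely many agents.* With $n$ agents, put $G=G_n$. Then $d\rho_a=e^G\,d\rho_b$, so (2) reads
$$\int G\,(e^G-1)\,d\rho_b=0.$$
The integrand is strictly positive unless $G=0$. Hence $G=0$ almost everywhere for both $\rho_b$ and $\rho_a$.

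*Infinitely many agents.* The function $e^{G_m}$ is the density of $Q_a$ with respect to $Q_b$ on $\sigma(W_1,\dots,W_m)$. By martingale convergence, $G_m$ converges $(Q_a+Q_b)$-almost everywhere to some $G\in[-\infty,\infty]$, and $dQ_a=e^G\,dQ_b$ where $G$ is finite.

Uniformly in $m$, both $Q_a(G_m<-x)$ and $Q_b(G_m>x)$ are $O(e^{-x})$. So the negative parts of the $G_m$ are uniformly integrable under $\rho_a$, and the positive parts are uniformly integrable under $\rho_b$. Fatou's lemma and (2) give
$$-\infty<\int G\,d\rho_a\le\int G\,d\rho_b<\infty.$$
Thus $G$ is integrable under both measures, and $\int G(e^G-1)\,d\rho_b\le0$. Again $G=0$ almost everywhere for both.

In either case, $G$ is $X_1$ plus a function of the other signals. By conditional independence and non-atomicity, $\mathbb P_a(G=0)=\mathbb P_b(G=0)=0$. So $\rho_a=\rho_b=0$. ∎

### 2.4 Conclusion of the proof

It suffices to prove that $|O_i|=1$ almost surely for every $i$. Lemma 5 then gives $C_j=O_i=C_i$ along every edge, and the theorem follows by connectivity.

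*Setting I.* Two distinct actions have equal expected payoff at no more than one belief, and that belief has finite log-odds. So it suffices to show that $\mathbb P(Y_i=\tau)=0$ for each $\tau\in\mathbb R$.

Let $j\in N(i)$. On the event $\{Y_j=\tau\}$, Lemma 7(a) shows that $C_j$ almost surely contains two actions. By Lemma 5, both are optimal for $j$ and for $i$. Hence $Y_i=Y_j=\tau$.

By strong connectivity, all the events $\{Y_i=\tau\}$ coincide, up to null sets, with one event $E$. For every $i$,
$$\mathbb P(E,S=1\mid\mathcal F_i)=e^\tau\,\mathbb P(E,S=0\mid\mathcal F_i).$$
Conditioning on $W_i$ gives (1). By Lemma 8, $\mathbb P(E)=0$.

*Setting II.* Lemmas 5 and 7(b) give $O_j=C_j\subseteq O_i$ for $j\in N(i)$. So all the $O_i$ almost surely equal one set $O$. For $a\neq b$, the event $E=\{a,b\in O\}$ lies in every $\mathcal F_i$ up to null sets, and it satisfies (1) with $\tau=0$. On $E$, state $a$ has posterior probability at least $1/k$. Lemma 8 now gives $\mathbb P(E)\le k\,\mathbb P(E,S=a)=0$. ∎

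## 3. Proof of Theorem 2

### 3.1 The public state

We use the interval description of the process from [MT]. Every voting history $h$ of positive probability is an event of the form
$$\{X_i\in I_i\text{ for all }i\},\qquad I_i=(a_i,b_i],$$
where the endpoints may be infinite. Given $h$ and $S$, the $X_i$ are independent. Put
$$m_i=\log\frac{\mathbb P_1(X_i\in I_i)}{\mathbb P_0(X_i\in I_i)},\qquad L=\log\frac{\pi_1}{\pi_0}+\sum_i m_i,\qquad U_i=X_i-m_i.$$
Then $L$ is the log-odds given $h$, and agent $i$ next votes 1 exactly when $U_i+L>0$. This vote cuts $I_i$ at $m_i-L$, which proves the description by induction. By non-atomicity, $a_i<m_i<b_i$.

A unanimous vote for 1 weakly increases every $m_j$. It therefore weakly increases each agent's log-odds $\log(\pi_1/\pi_0)+X_i+\sum_{j\ne i}m_j$. The case of 0 is symmetric, so unanimity is permanent.

Ties have probability zero. So when analysing a fixed history we may exchange the names of the states and **assume $L\ge0$**. Call a vote for 0 a *dissent*, and set
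$$q_i=\mathbb P_1(i\text{ dissents}\mid h),\qquad r_i=\mathbb P_0(i\text{ dissents}\mid h).$$
Both are less than 1. Given $h$, the law of $X_i$ in state 1 has density $e^{U_i}$ with respect to its law in state 0. Hence
$$r_i\ge e^Lq_i,\qquad r_i-q_i\ge 2\sinh(L/2)\sqrt{q_ir_i}\ge L\sqrt{q_ir_i}.\tag{3}$$

### 3.2 One agent

We measure an agent's undisclosed information by the area of a triangle enclosing an arc of her likelihood curve. Such triangles are a classical tool for approximating convex curves; see, for example, [Ro].

Drop the index $i$. For a measurable set $J$, let $p(J)=(\mathbb P_0(X\in J),\mathbb P_1(X\in J))$. If $I=(a,b]$ has positive probability, there is a unique decomposition
$$p(I)=v+w$$
into nonzero vectors in the nonnegative quadrant with slopes $e^a$ and $e^b$ respectively. Slope $\infty$ means vertical. Define
$$\Delta(I)=\det(v,w)>0,\qquad \Psi(I)=\frac{\Delta(I)}{\mathbb P_0(X\in I)\,\mathbb P_1(X\in I)}.$$
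For an interval of probability zero, set $\Delta=0$.

Rescale the two axes so that $p(I)=(1,1)$. This preserves ratios of determinants, and makes $\det(v,w)=\Psi:=\Psi(I)$. Since now $v,w\in[0,1]^2$, we have $\Psi\le1$.

For $J\subseteq I$, both $p(J)$ and $p(I\setminus J)$ lie in the cone spanned by $v$ and $w$. So $p(J)$ is a combination of $v$ and $w$ with coefficients in $[0,1]$, and $|\det(p(J),p(I))|\le\Psi$. That is,
$$\big|\mathbb P_0(X\in J\mid X\in I)-\mathbb P_1(X\in J\mid X\in I)\big|\le\Psi.\tag{4}$$

Let $I^-=I\cap(-\infty,m-L]$ and $I^+=I\setminus I^-$. Put
$$z=\sqrt{\Delta(I^-)/\Delta(I)},\qquad y=\sqrt{\Delta(I^+)/\Delta(I)}.$$

**Lemma 9.** *We have*
$$\text{(i) }\ y+\sqrt3\,z\le1,\qquad\text{(ii) }\ 1-y^2\ge\frac{r-q}{\Psi},\qquad\text{(iii) }\ 1-y^2\ge\frac34-\frac L\Psi.$$

*Proof.* Work in the rescaled coordinates, and write $v_0$ for the first coordinate of a vector $v$.

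Suppose first that $m-L\le a$. Then $y=1$ and $z=q=r=0$. Also
$$\Psi=\det(v,p(I))=v_0(1-e^{a-m})\le m-a\le L.$$
All three claims follow.

Otherwise $a<m-L<b$, and we can write
$$p(I^-)=\alpha v+sg,\qquad p(I^+)=(1-s)g+\gamma w.$$
Here $\alpha,\gamma\ge0$, $s\in[0,1]$, and $g$ is a nonnegative multiple of $(1,e^{-L})$. Adding the two equations gives $g=(1-\alpha)v+(1-\gamma)w$. Since $g$ lies in the cone of $v$ and $w$, we have $\alpha,\gamma\le1$. Taking determinants gives
$$z^2=s\alpha(1-\gamma),\qquad y^2=(1-s)\gamma(1-\alpha),$$
$$(\gamma-\alpha)\Psi=\det(g,p(I))=g_0(1-e^{-L})\in[0,L].$$

(i) By Cauchy–Schwarz, $(y+\sqrt3z)^2\le\gamma(1-\alpha)+3\alpha(1-\gamma)$. The right side is affine in $\alpha\in[0,\gamma]$. Its endpoint values are $\gamma$ and $4\gamma(1-\gamma)$, both at most 1.

(ii) Since $p(I^-)=(r,q)$,
$$\frac{r-q}\Psi=\frac{\det(p(I^-),p(I))}\Psi=\alpha+s(\gamma-\alpha)\le1-(1-s)(1-\alpha)\le1-y^2.$$

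(iii) We have $y^2\le\alpha(1-\alpha)+(\gamma-\alpha)\le\frac14+L/\Psi$. ∎

### 3.3 A contracting potential

Write $\Psi_i=\Psi(I_i)$, and define
$$\beta(h)=\sqrt{\mathbb P(h,S=0)\,\mathbb P(h,S=1)},\qquad\varphi(h)=\beta(h)\sum_i\sqrt{\Psi_i}.$$

**Lemma 10.** *Let $h'$ range over the positive-probability extensions of $h$ by one non-unanimous round. Then*
$$\sum_{h'}\varphi(h')\le\Big(1-\frac1{20n}\Big)\varphi(h).$$

*Proof.* The $i$th term of $\varphi(h)$ is
$$\sqrt{\pi_0\pi_1\,\Delta(I_i)}\ \prod_{j\ne i}\sqrt{\mathbb P_0(X_j\in I_j)\,\mathbb P_1(X_j\in I_j)}.$$
The vote of $i$ multiplies this term by $z_i$ if she dissents, and by $y_i$ otherwise. The vote of $j\ne i$ multiplies it by $\sqrt{q_jr_j}$ if she dissents, and by $\sqrt{(1-q_j)(1-r_j)}$ otherwise. These last two numbers have sum at most 1.

Every $h'$ has a dissent in its last round. So summing over $h'$ multiplies the $i$th term by at most
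$$f_i=z_i+y_i\min(1,K),\qquad\text{where } K=\sum_j\sqrt{q_jr_j}.$$

If $K\le\frac12$, Lemma 9(i) gives $f_i\le1/\sqrt3$ for all $i$, which suffices.

Suppose $K>\frac12$. By Lemma 9(i),
$$f_i\le y_i+z_i\le1-\big(1-\tfrac1{\sqrt3}\big)(1-y_i)\le1-\tfrac15(1-y_i^2).$$
Let $\psi=\max_i\Psi_i$. We claim that
$$\sum_i(1-y_i^2)\sqrt{\Psi_i}\ge\tfrac14\sqrt\psi.$$
If $L\le\psi/2$, apply Lemma 9(iii) to an agent attaining the maximum. If $L>\psi/2$, Lemma 9(ii) and (3) bound the sum from below by
$$\sum_i\frac{r_i-q_i}{\sqrt\psi}\ge\frac{LK}{\sqrt\psi}\ge\tfrac14\sqrt\psi.$$
This proves the claim. The lemma follows because $\sqrt\psi\ge\frac1n\sum_i\sqrt{\Psi_i}$. ∎

**Lemma 11.** *If $h$ has length $t$ and $0<\varepsilon\le1$, then*
$$\mathbb P(h,\ T>t+1,\ |\Lambda|>\varepsilon)\le12\,\varphi(h)/\varepsilon.$$

*Proof.* Let $\eta=1-e^{-\varepsilon/2}\ge3\varepsilon/8$. Since $\Psi_i\le 1$, we have $\beta(h)\sum_i\Psi_i\le\varphi(h)$.

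Suppose $L\ge\varepsilon/2$. By (3) and (4), $\eta r_i\le r_i-q_i\le\Psi_i$. Also
$$\mathbb P(h,S=1)\,q_i\le\mathbb P(h,S=0)\,r_i\le\beta(h)\,r_i.$$
So the probability of $h$ followed by some dissent is at most $2\varphi(h)/\eta$, which suffices.

Suppose $0\le L<\varepsilon/2$. Consider the two laws of $(X_1,\dots,X_n)$ given $h$, one for each state. They are product measures, so by (4) their total variation distance is at most $\sum_i\Psi_i$. Their log-likelihood ratio is $\Lambda-L$.

On $\{|\Lambda|>\varepsilon\}$ we have $|\Lambda-L|>\varepsilon/2$, so there the two densities differ by at least $\eta$ times the larger one. This event therefore has probability at most $2\sum_i\Psi_i/\eta$ under either law. Multiplying by $\mathbb P(h)=2\beta(h)\cosh(L/2)\le\frac94\beta(h)$ gives the claim. ∎

The empty history has $\varphi\le n/2$. By Lemma 10, the sum of $\varphi(h)$ over the histories of length $t$ with no unanimous round is at most $\frac n2e^{-t/(20n)}$. Summing Lemma 11 over these histories proves Theorem 2. ∎

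## 4. Proof of Theorem 3

Fix a history $h$, with $L\ge0$ as before. Then $\mathbb P(S=1\mid h)\ge\frac12$. Write $P=\mathbb P_1(\cdot\mid h)$, with expectation $E$, and set $M=16\kappa$. It suffices to prove that
$$P(\text{one of the next two rounds is unanimous})\ge\tfrac14e^{-4\kappa M}.\tag{5}$$

The idea is as follows. If few dissents are expected, there may be none. If many are expected, a fluctuation of bounded cost in the votes persuades everyone at once.

Since $Ee^{-U_i}=1$, Jensen's inequality gives $EU_i\ge0$. For $\bar U=U_i-EU_i$, Cauchy–Schwarz and regularity give
$$E|\bar U|=2E\bar U^+\le2\sqrt{\kappa\,P(\bar U>0)}\;E|\bar U|.$$
Hence
$$1-q_i\ge P(\bar U>0)\ge\frac1{4\kappa}.\tag{6}$$

**Case 1: $\sum_iq_i\le M$.** By (6), the probability that nobody dissents is
$$\prod_i(1-q_i)\ge\exp\Big(-\sum_i\frac{q_i}{1-q_i}\Big)\ge e^{-4\kappa M}.$$

**Case 2: $\sum_iq_i>M$.** Let $D_i$ be the indicator that $i$ dissents in the next round. Her vote changes $m_i$ by $\xi_i=s_i-J_iD_i$, where
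$$s_i=\log\frac{1-q_i}{1-r_i}\ge0,\qquad J_i=s_i+\log\frac{r_i}{q_i}.$$
If $q_i=0$, set $s_i=J_i=0$. Otherwise $r_i>q_i$ by non-atomicity, so $J_i>0$. The mean $E\xi_i$ is a Kullback–Leibler divergence, so $s_i\ge q_iJ_i$.

In the second of the two rounds, agent $i$ votes 1 exactly when
$$\sum_{j\ne i}\xi_j>R_i,\qquad\text{where }R_i=-(U_i+L).\tag{7}$$
Note that $R_i\ge0$ exactly when $D_i=1$. If $q_i>0$, then $E[e^{R_i}\mid D_i=1]=e^{-L}r_i/q_i$. Jensen's inequality gives $E[R_i\mid D_i=1]\le J_i$, and regularity gives
$$E[R_i^2\mid D_i=1]\le\kappa J_i^2.\tag{8}$$

*Change of measure.* By continuity, we can choose $\lambda>0$ such that the numbers $\omega_i=\min(1,J_i/\lambda)$ satisfy $\sum_iq_i\omega_i^2=M$. Let $\tilde P$ be the product measure under which $i$ dissents with probability $q_i(1-\omega_i)$, and the law of $U_i$ given $D_i$ is unchanged. By (6),
$$E\Big[\Big(\frac{d\tilde P}{dP}\Big)^2\Big]=\prod_i\Big(1+\frac{q_i\omega_i^2}{1-q_i}\Big)\le e^{4\kappa M}.\tag{9}$$

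Put $\zeta_i=\lambda\omega_i(q_i-D_i)$. We claim that $\xi_i\ge\zeta_i$ almost surely under $\tilde P$. If $\omega_i<1$, this follows from $\lambda\omega_i=J_i$ and $s_i\ge q_iJ_i$. If $\omega_i=1$, then $D_i=0$ and $\xi_i=s_i\ge\lambda q_i$.

Under $\tilde P$, the sum $\zeta=\sum_i\zeta_i$ has mean $\lambda M$ and variance at most $\lambda^2M$. Chebyshev's inequality gives
$$\tilde P(\zeta\le\lambda M/2)\le4/M\le\tfrac14.$$
By (8) and a union bound,
$$\tilde P(R_i\ge\lambda M/2\text{ for some }i)\le\sum_{i:\,\omega_i<1}\frac{4\kappa\, q_iJ_i^2}{\lambda^2M^2}\le\frac{4\kappa}M=\tfrac14.$$

Outside these two events, (7) holds for every $i$:

- If $D_i=0$, then $\sum_{j\ne i}\xi_j\ge\zeta-\lambda>0>R_i$.
- If $D_i=1$, then $\zeta_i\le0$, so $\sum_{j\ne i}\xi_j\ge\zeta>\lambda M/2>R_i$.

So the second round is unanimous with $\tilde P$-probability at least $\frac12$. Cauchy–Schwarz and (9) now give (5). ∎

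## 5. Proof of Corollary 4, and a lower bound

By the learning theorem of [MT] quoted in Section 1.1, there are constants $c_0,C_0>0$ such that $\mathbb P(T>2)\le C_0e^{-c_0n}$ for all $n$. Non-atomicity implies $0<p_0<p_1<1$, so $\mathbb P(T=1)$ is also exponentially small in $n$.

**Part 1.** Let $B$ bound the density of $X_1$ in both states. Then $\mathbb P(|\Lambda|\le\varepsilon)\le2B\varepsilon$. Theorem 2 with $\varepsilon=e^{-t/(40n)}$ gives
$$\mathbb P(T>t+1)\le(2B+6n)\,e^{-t/(40n)}.$$
For $t\ge1$, take the geometric mean of this bound and $C_0e^{-c_0n}$. Summing over $t$ gives
$$\sum_{t\ge2}\mathbb P(T>t)=O\big(n^{3/2}e^{-c_0n/2}\big).$$
The estimate follows from $\mathbb ET=2-\mathbb P(T=1)+\sum_{t\ge2}\mathbb P(T>t)$. The algorithm of [MT] updates all the intervals in time $O(n)$ per round, so its total cost is $O(nT)$.

**Part 2.** Iterate Theorem 3, starting from the bound on $\mathbb P(T>2)$.

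**Part 3.** By Theorem 1, $A$ is optimal given information that includes the first round. Summing over first rounds $h$,
$$\mathbb P(A\ne S)\le\tfrac12\sum_h\min(\mathbb P_0(h),\mathbb P_1(h))\le\tfrac12e^{-n\Gamma}.$$

For the lower bound we use the standard exponential tilt. Let $L_1$ be the public log-odds after round 1, and let $\lambda\in(0,1)$ be the minimizer defining $\Gamma$. Under the probability measure $e^{\lambda L_1+n\Gamma}\,d\mathbb P_0$, the variable $L_1$ is a sum of $n$ i.i.d. bounded, centred, nondegenerate terms. By the central limit theorem, for some $c>0$ and all large $n$,
$$\mathbb P_0(\sqrt n\le L_1\le2\sqrt n)\ge c\,e^{-n\Gamma-2\sqrt n}.$$

Condition on such a first round and on $S=0$. The second-round votes are independent, and a vote for 0 requires $X_i\le m_i-\sqrt n$. There are only two possible intervals $I_i$, so this has probability $o(1)$, uniformly in $i$ and in the first round. Thus everyone votes 1 with probability at least $(1-o(1))^n=e^{-o(n)}$. In that case $A=1\neq S$. ∎

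**Exponential decay in $t$ is optimal.** Take $n=2$, a uniform prior, and conditionally i.i.d. signals. Let $\nu_\theta$ be the law of $X_1$ in state $\theta$, and assume the symmetry $\nu_0(J)=\nu_1(-J)$. The Gaussian example of [MT] has this symmetry.

By induction, as long as the agents have always disagreed, $I_2=-I_1$ up to endpoints and $L=0$. The intervals $I_1$ arising from the $2^t$ such histories of length $t$ partition $\mathbb R$. Applying Cauchy–Schwarz twice,
$$\mathbb P(T>t)=\sum_{I_1}\nu_0(I_1)\,\nu_1(I_1)\ \ge\ 2^{-t}\Big(\int\sqrt{d\nu_0\,d\nu_1}\Big)^2.$$
The integral is positive. So the decay in Theorem 3 cannot be made faster than exponential.
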